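\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sm}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\st}{\; | \;}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gI}{\mathcal{I}_{g}}
\newcommand{\Lct}{\Lambda_{ct}}
\newcommand{\tthick}{\mathrm{thick}_{\otimes}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Thick tensor ideals of finite rational torus-equivariant spectra:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greenlees's theorem that, for a torus, the
geometric isotropy of a finite rational equivariant spectrum is a finite
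union of cotoral closures of subgroups and determines the thick tensor
ideal generated. The proof uses the isotropy groups of one finite complex,
the Borel cohomology of a circle action and one mapping telescope.

The classification of all thick tensor ideals and the Balmer spectrum
follow, using the fact that an isogeny of tori is a rational equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $G$ be a torus. The first thing to ask about a rational $G$-spectrum
$X$ is where its geometric fixed points survive, and the answer is
recorded by the \emph{geometric isotropy}
$$\gI(X)=\{K\subseteq G \st \pi_*(\Phi^KX)\neq 0\}.$$
Greenlees \cite{G16} showed that for finite spectra this invariant
classifies thick tensor ideals, and he determined its possible values.
They are governed by the \emph{cotoral} order on closed subgroups, in
which $L\leq K$ means that $L\subseteq K$ and $K/L$ is a torus. Our
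purpose is to prove these results directly from the basic properties of
$G$-spectra.

\subsection{Overview}
The following is the main theorem of \cite{G16}, with Part (ii) stated
for inclusions as well as equalities.

\begin{thm}
\label{thm:main}
Let $G$ be a torus and let $X$ and $Y$ be finite rational $G$-spectra.

(i) Any subgroup cotoral in a member of $\gI(X)$ belongs to $\gI(X)$,
and the number of cotorally maximal members of $\gI(X)$ is finite.

(ii) If $\gI(Y)\subseteq \gI(X)$ then $Y$ lies in the thick tensor ideal
generated by $X$. In particular, if $\gI(X)=\gI(Y)$ then the thick tensor
ideals generated by $X$ and by $Y$ are equal.
\end{thm}

Part (i) is really a statement about a finite $G$-CW-complex $P$. Closure
under the cotoral order is Borel's theorem that a circle acting on a
rationally acyclic finite complex has rationally acyclic fixed set. For
finiteness, we observe that any subgroup can be enlarged cotorally,
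\emph{without changing its fixed set}, until it has finite index in an
intersection of isotropy groups of $P$. Only finitely many subgroups are
of this form.

For Part (ii), we repeatedly cone off the evaluation map
$DX\sm X\lra S^0$, starting from $Y$. Each step is zero on the homotopy
of all geometric fixed points, so the telescope is contractible. Since
$Y$ is small, it has already died at a finite stage.

\subsection{Earlier proofs}
The proof in \cite{G16} uses idempotents of Burnside rings to build a
theory of basic cells, and then calculates with the abelian category
$\mathcal{A}(G)$ and its Adams spectral sequence. The proof for all
compact Lie groups in \cite{G19} keeps the Burnside ring, and passes
through an algebraic model of free spectra and the classification of
localizing tensor ideals.

The simplest earlier route we know is that of Barthel, Greenlees and
Hausmann \cite{BGH}, whose rational form is set out in
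\cite[Section 8]{BBG}. There, Part (ii) comes from an argument of Hovey,
Palmieri and Strickland \cite{HPS}, which uses a finite localization, the
fact that it is smashing, and Thomason's Localization Theorem
\cite[Section 3.1]{BGH}. Supports are described by locally constant
functions on the space of subgroups with its Hausdorff metric. To obtain
the finiteness in Part (i) one combines this with the compactness of that
space and a description of its neighbourhoods.

The proof below needs no algebraic model, Burnside ring, finite
localization or topology on the set of subgroups. Of course, the later
papers treat more general groups than we do.

Two of our ingredients are old, and we prove them in the short forms we
need. Lemma \ref{lem:borel} is due to Borel \cite{Borel}, and plays the
same role in \cite{G16}. The argument for Part (ii) is the method of
Hopkins and Smith \cite{Hopkins, HS}: it amounts to merging the telescope
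argument of \cite[Theorem 2.25]{BCHNP} with the use of duality in
\cite[Section 2]{Bal18}. What we have not found elsewhere is the
finiteness argument of Lemma \ref{lem:enlarge}, and the complexes of
Lemma \ref{lem:tau} which replace the basic cells.

\subsection{Contents}
Section \ref{sec:gi} proves Part (i) of Theorem \ref{thm:main}, and
Section \ref{sec:ideals} proves Part (ii); they are independent of each
other. In Section \ref{sec:primes} we deduce the classification of all
thick tensor ideals and the description of the Balmer spectrum.

\subsection{Notation}
Subgroups are closed, and $K_e$ is the identity component of $K$. Since
$G$ is abelian, $L\leq K$ just says that $L\subseteq K$ and $K/L$ is
connected. We put $\Lct(K)=\{L\st L\leq K\}$, and call a set of subgroups
\emph{cotorally closed} if it is a union of sets $\Lct(K)$. A proper
cotoral subgroup of $K$ has smaller dimension than $K$, so every member
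of a set of subgroups lies below a cotorally maximal member.

A rational $G$-spectrum is \emph{finite} if it lies in the thick
subcategory generated by the cells $G/H_+$. We write $\tthick(X)$ for the
thick tensor ideal of finite spectra generated by $X$, and
$h^K(X)=\pi_*(\Phi^KX)$.

\subsection{Conventions}
Spectra are rational, (co)homology is reduced and rational, and a based
$G$-space is identified with its rational suspension spectrum. We use the
following foundational facts \cite{LMS}; see also
\cite[Section 2.2]{BGH}.

\begin{enumerate}
\item[(A)] Finite spectra are small and strongly dualizable, and they are
closed under smash products and duals. Representation spheres $S^V$ are
invertible.

\item[(B)] If $P$ and $Q$ are finite based $G$-CW-complexes, the group of
maps between the associated rational spectra is
$\Q\tensor \varinjlim_V[S^V\sm P,S^V\sm Q]^G$. The space $S^V\sm P$ has
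the $G$-homotopy type of a finite based $G$-CW-complex \cite{Illman}.

\item[(C)] The functor $\Phi^K$ is exact, symmetric monoidal, preserves
wedges and extends the fixed point functor on based $G$-CW-complexes.
Hence $h^K$ is a wedge-preserving homology theory which is symmetric
monoidal as a functor to graded $\Q$-vector spaces, and
$h^K(P)=H_*(P^K)$. In particular $\gI(X\sm Y)=\gI(X)\cap\gI(Y)$.

\item[(D)] If $h^K(Z)=0$ for all $K$ then $Z\simeq 0$, whether or not $Z$
is finite \cite[Proposition 3.3.10]{Schwede}.
\end{enumerate}

To recall the reason for (D), suppose $K$ is minimal under containment
with $\pi^K_*(Z)\neq0$, and let $\cP$ be the family of its proper
subgroups. Then $E\cP_+\sm Z$ is $K$-contractible, so
$h^K(Z)=\pi_*^K(\widetilde{E}\cP\sm Z)\cong\pi^K_*(Z)\neq 0$.

\section{Geometric isotropy of finite complexes}
\label{sec:gi}

We first move from spectra to spaces. Retracts are dealt with by the
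familiar device of passing to $X\vee\Sigma X$ (compare \cite{Thomason}).

\begin{lemma}
\label{lem:space}
For any finite rational $G$-spectrum $X$ there is a finite based
$G$-CW-complex $P$ with $\gI(X)=\{K\st H_*(P^K)\neq 0\}$.
\end{lemma}

\begin{proof}
Consider the spectra equivalent to some $S^{-V}\sm P$, with $P$ a finite
based $G$-CW-complex. By (B), a map between two of them becomes, after
multiplying by a nonzero integer and enlarging $V$, the desuspension of a
cellular map of finite complexes. Multiplying by the integer does not
change the cofibre. These spectra therefore form a triangulated
subcategory containing the cells, and so $X\vee X'$ belongs to it for
some $X'$. The self-map $0\vee 1$ of $X\vee X'$ has cofibre
$X\vee\Sigma X$, whence $X\vee \Sigma X\simeq S^{-V}\sm P$ for some $V$
and $P$. Since $S^V$ is invertible, $\gI(X)=\gI(P)$.
\end{proof}

Fix such a complex $P$. As $G$ is abelian, all points of an open cell
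$G/H\times e^n$ have isotropy group $H$. Thus $P$ has finitely many
isotropy groups (including $G$, at the basepoint), and $P^K$ is the
subcomplex made of the cells with $H\supseteq K$.

Let $\cS$ be the set of subgroups having finite index in some
intersection of isotropy groups of $P$. This is a \emph{finite} set,
because the subgroups of finite index in a group $H$ correspond to the
subgroups of the finite group $H/H_e$.

\begin{lemma}
\label{lem:enlarge}
Every subgroup $K$ is cotoral in some $K'\in\cS$ with $P^{K'}=P^K$.
\end{lemma}

\begin{proof}
Let $H$ be the intersection of the isotropy groups containing $K$, so
that $K\subseteq H$ and $P^H=P^K$. Put $K'=KH_e$. This has finite index
in $H$ and lies between $K$ and $H$, so $K'\in \cS$ and $P^{K'}=P^K$.
Finally, $K'/K$ is a quotient of the torus $H_e$.
\end{proof}

\begin{lemma}[Borel]
\label{lem:borel}
If $L\leq K$ and $H^*(P^L)=0$ then $H^*(P^K)=0$.
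\end{lemma}

\begin{proof}
By induction on $\dim K/L$ we may suppose that $T=K/L$ is a circle. Write
$H_T^*(A)=H^*(ET_+\sm_TA)$. The Serre spectral sequence gives
$H^*_T(P^L)=0$, and therefore
$$H^*(BT_+)\tensor H^*(P^K)=H^*_T(P^K)\cong H_T^{*+1}(P^L/P^K).$$
If $G/H\times e^n$ is a cell of $P^L$ outside $P^K$, then $T$ acts on
$G/H$ with finite isotropy group $F=(H\cap K)/L$. Thus
$ET\times_TG/H\lra G/HK$ is a bundle with rationally acyclic fibre $BF$,
and $H^*_T(G/H_+)\cong H^*(G/HK_+)$ has finite total dimension. There are
finitely many cells, so the right hand side of the display has finite
total dimension. Since $H^*(BT_+)$ does not, $H^*(P^K)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Choose $P$ as in Lemma \ref{lem:space}. The set $\gI(X)$ is cotorally
closed by Lemma \ref{lem:borel}, and its maximal members lie in the
finite set $\cS$ by Lemma \ref{lem:enlarge}.
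\end{proof}

\begin{remark}
The subgroups of finite index are needed in $\cS$. If $G$ is the circle
and $P=G/C_{2+}$, the trivial group is maximal in $\gI(P)=\{1,C_2\}$
although it is not an intersection of isotropy groups.
\end{remark}

\section{Thick tensor ideals}
\label{sec:ideals}

The second half of the theorem uses only (A), (C) and (D).

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Form the cofibre sequence
$$DX\sm X\stackrel{ev}\lra S^0\stackrel{u}\lra C,$$
put $Y_n=C^{\sm n}\sm Y$, and consider the sequence
$$Y=Y_0\xrightarrow{u\sm 1} Y_1\xrightarrow{u\sm 1}
Y_2\xrightarrow{u\sm 1}\cdots .$$
Every map in it is zero in $h^K$, for every $K$. Indeed, if $K\in\gI(X)$
then $h^K(ev)$ is the evaluation pairing of the nonzero vector space
$h^K(X)$. This is onto, so $h^K(u)=0$ and hence $h^K(u\sm 1)=0$. If
$K\not\in\gI(X)$ then $h^K(Y)=0$ by hypothesis, and so $h^K(Y_n)=0$ for
all $n$.

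By (D) the telescope of the sequence is contractible. Since $Y$ is small,
the composite $Y\lra Y_n$ is null for some $n$, and then $\Sigma Y$ is a
retract of its cofibre. By the octahedral axiom, that cofibre is built
from the cofibres $\Sigma DX\sm X\sm Y_i$ of the maps $Y_i\lra Y_{i+1}$
for $0\leq i<n$. These all lie in $\tthick(X)$, and hence so does $Y$.
\end{proof}

\section{Primes}
\label{sec:primes}

Theorem \ref{thm:main} is now proved. To turn it into a classification we
need one finite complex for each subgroup.

\subsection{Realizing cotoral closures}
For a subgroup $K$, let $L_1,\ldots,L_m$ be its proper subgroups of
finite index, let $C_i$ be the mapping cone of the projection
$(G/L_i)_+\lra G/K_+$, and put
$$\tau_K=G/K_+\sm C_1\sm\cdots\sm C_m.$$

\begin{lemma}
\label{lem:tau}
We have $\gI(\tau_K)=\Lct(K)$.
\end{lemma}

\begin{proof}
The factor $G/K_+$ has geometric isotropy $\{H\st H\subseteq K\}$, so
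suppose $H\subseteq K$. If $H\subseteq L_i$ then $C_i^H$ is the cone of
a finite covering of tori, which is a rational homology isomorphism, so
$h^H(C_i)=0$. Otherwise $C_i^H=G/K_+$ and $h^H(C_i)\neq 0$. Thus
$H\in\gI(\tau_K)$ exactly when $H$ lies in no $L_i$. This says that $K/H$
has no nontrivial finite quotient, in other words that it is connected.
\end{proof}

\subsection{The classification}
For a thick tensor ideal $\cJ$ of finite spectra, put
$\gI(\cJ)=\bigcup_{X\in\cJ}\gI(X)$.

\begin{thm}
\label{thm:class}
The assignment $\cJ\mapsto\gI(\cJ)$ is a bijection from thick tensor
ideals of finite rational $G$-spectra to cotorally closed sets of
subgroups. Its inverse takes $A$ to $\cJ_A=\{Y\st\gI(Y)\subseteq A\}$.
The ideal $\cJ_A$ is finitely generated if and only if $A$ has finitely
many maximal members, and these sets $A$ are exactly the geometric
isotropies of finite spectra.
\end{thm}

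\begin{proof}
By (C), $\cJ_A$ is a thick tensor ideal. If $A$ is cotorally closed then
$\tau_K\in\cJ_A$ for each $K\in A$, so $\gI(\cJ_A)=A$.

In the other direction, $\gI(\cJ)$ is cotorally closed by Theorem
\ref{thm:main} (i). Suppose $\gI(Y)\subseteq\gI(\cJ)$. For each of the
finitely many maximal members $K_i$ of $\gI(Y)$, choose $X_i\in\cJ$ with
$K_i\in\gI(X_i)$. Then $\gI(Y)\subseteq\gI(\bigvee_iX_i)$, so $Y\in\cJ$
by Theorem \ref{thm:main} (ii). Hence $\cJ=\cJ_{\gI(\cJ)}$.

Finally, a finitely generated ideal is generated by a single spectrum
$X$, and $\tthick(X)=\cJ_{\gI(X)}$ by Theorem \ref{thm:main} (ii). The
set $\gI(X)$ has finitely many maximal members, and conversely a
cotorally closed set with maximal members $K_1,\ldots,K_N$ is
$\gI(\tau_{K_1}\vee\cdots\vee\tau_{K_N})$.
\end{proof}

\subsection{The Balmer spectrum}
Following \cite{Bal05}, a proper thick tensor ideal $\wp$ is \emph{prime}
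if $X\sm Y\in\wp$ forces $X\in \wp$ or $Y\in\wp$. The supports
$\{\wp\st X\not\in\wp\}$ form a basis of closed sets for the space of
primes. By (C), each subgroup $K$ gives a prime
$$\wp_K=\{X\st h^K(X)=0\}.$$
That there are no others could be quoted from the general surjectivity
theorem of \cite{BCHS}, but the direct argument is brief.

\begin{thm}
The assignment $K\mapsto\wp_K$ is a bijection from the subgroups of $G$
to the primes of finite rational $G$-spectra, and $\wp_L\subseteq\wp_K$
if and only if $L\leq K$. The support of $X$ corresponds to $\gI(X)$, and
the closed sets $\Lct(K)$ generate the topology.
\end{thm}

\begin{proof}
The containment $\wp_L\subseteq\wp_K$ says that every set $\gI(X)$
containing $K$ also contains $L$. This holds when $L\leq K$ by Theorem
\ref{thm:main} (i), and taking $X=\tau_K$ gives the converse. In
particular the primes $\wp_K$ are distinct.

Now let $\wp$ be any prime, and let $U$ be the set of subgroups outside
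$\gI(\wp)$. By Theorem \ref{thm:class}, $X\in\wp$ if and only if $\gI(X)$
misses $U$. Since $\wp$ is proper, $U$ is nonempty, and we choose
$K\in U$ of least dimension. Then $\Lct(K)\cap U=\{K\}$. Thus
$\tau_K\not\in\wp$, and for any finite $X$ we have
$$X\in\wp\iff X\sm\tau_K\in\wp\iff
\gI(X)\cap\Lct(K)\cap U=\emptyset\iff X\in\wp_K.$$
Hence $\wp=\wp_K$. It follows that the supports are the sets $\gI(X)$,
and by Theorem \ref{thm:class} these are the finite unions of sets
$\Lct(K)$.
\end{proof}

\end{document}
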